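# $\mathfrak{sl}_N$ link homology at roots of unity of prime power order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qi and Sussan combined a $p$-differential $\partial$ with the Cautis differential on Hochschild homology of Soergel bimodules, in order to categorify the Jones polynomial at a $2p$th root of unity, $p$ an odd prime. For every $N\ge 1$ we construct an integral action of all divided powers of $\partial$ that commutes with the $\mathfrak{sl}_N$ Cautis differential. This gives finite-dimensional link invariants categorifying the $\mathfrak{sl}_N$ polynomial at a $2p^r$th root of unity, for every $N$ and every prime power $p^r$. Invariance requires weighting the differential. We show that without weights the theorem of Qi and Sussan fails for $p\ge5$, and our theorem repairs it. We also prove Marino's conjecture that the symmetric $\mathfrak{gl}_N$ homology of a knot has $N$ times the rank of its reduced triply graded homology.

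## 1. Introduction

Let $P_N$ be the $\mathfrak{sl}_N$ link polynomial, normalized by
$$q^NP_N(L_+)-q^{-N}P_N(L_-)=(q-q^{-1})P_N(L_0),\qquad P_N(\text{unknot})=\frac{q^N-q^{-N}}{q-q^{-1}}.$$
Cautis [C] categorified $P_N$ in characteristic zero. He added to the complex computing triply graded homology the contraction $d_N$ with the vector field $\sum_i x_i^N\,\partial/\partial x_i$. The result is the symmetric $\mathfrak{gl}_N$ homology, also constructed by Robert–Wagner [RW] and Queffelec–Rose–Sartori [QRS].

### Previous results

Khovanov [Kh1] proposed categorifying at a root of unity by means of operators satisfying $\partial^p=0$ in characteristic $p$. The main results for links are as follows.

* Qi and Sussan [QS1] combined $d_2$ with the derivation $\partial x_i=x_i^2$ of Khovanov–Rozansky [KR]. Their main theorem states that this gives a finite-dimensional framed link invariant categorifying $P_2$ at a $2p$th root of unity, for $p$ odd. They left general $N$ open because $\partial$ does not commute with $d_N$.
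* They extended the construction to $N\equiv2 \pmod p$ in [QS2]. With Robert and Wagner they treated colored links for $N=2$ [QRSW1].
* A different family of $p$-differentials exists on the usual (exterior) Khovanov–Rozansky $\mathfrak{gl}_N$ homology [QRSW2] and on colored Khovanov homology [QRSW3]. Guérin and Roz [GR] extended the underlying Lie algebra action to colored $\mathfrak{gl}_N$ homology.

All these root-of-unity categorifications concern the case where $q^2$ has prime order.

Marino [M] conjectured, from computations for knots, that symmetric $\mathfrak{gl}_1$ homology has the same rank as reduced triply graded homology. She expected $N$ times that rank for $\mathfrak{gl}_N$. She also found by computer that the combinatorial symmetric $\mathfrak{gl}_1$ construction is not a link invariant over $\mathbb F_3$.

### New results

Throughout, $N\ge1$ and $k$ is $\mathbb Z$ or a field. Let $\Gamma=\bigoplus_{m\ge0}k\,\partial^{(m)}$ be the divided power Hopf algebra, with $\deg\partial^{(m)}=2m$. A *decorated link* is an oriented link whose components $L_\nu$ carry *weights* $\gamma_\nu\in k$ and *twists* $\lambda_\nu\in\mathbb Z$. From a braid presentation we define in §5 a bounded complex $\mathcal C_N(L)$ of graded $\Gamma$-modules.

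**Theorem A.**

1. The isomorphism class of $\mathcal C_N(L)$ in the derived category $D^b(\Gamma)$ of graded $\Gamma$-modules is an invariant of the decorated link.
2. Suppose $k$ is a field and no nonempty subfamily of the weights has sum zero. Then the cohomology of $\mathcal C_N(L)$ is finite-dimensional, with graded Euler characteristic $P_N(L)$.

Let $\Phi_\ell$ denote the $\ell$th cyclotomic polynomial.

**Theorem B.** Let $p$ be any prime and $\ell=p^r$ with $r\ge1$. The $p$-differential $y=\partial^{(\ell/p)}$ on $\mathcal C_N$ defines an invariant $\mathcal H_{N,\ell}(L)$ of oriented links. It is a finite-dimensional graded $\mathbb F_p[y]/(y^p)$-module without free summands, and its graded dimension equals $P_N(L)$ in $\mathbb Z[q]/(\Phi_\ell(q^2))$.

If $\ell$ divides neither $N$ nor $N+1$, then $\mathcal H_{N,\ell}$ takes infinitely many values on knots whose class in this ring is that of the unknot.

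**Theorem C.** Let $k$ be a field and $K$ a knot with nonzero weight. Let $\overline{\mathrm{HHH}}$ denote reduced triply graded homology. After collapsing its three gradings to two,
$$H(\mathcal C_N(K))\cong\overline{\mathrm{HHH}}(K;k)\otimes k[x]/(x^N)$$
as vector spaces. In particular, the symmetric $\mathfrak{gl}_N$ homology of $K$ has rank $N\cdot\dim\overline{\mathrm{HHH}}(K;\mathbb Q)$.

Our differential is contraction with $\sum_i c_ix_i^N\,\partial/\partial x_i$, where the $c_i$ on the strands of $L_\nu$ add up to $\gamma_\nu$. Taking all $c_i$ equal, as in [QS1], makes the weight depend on the number of strands. In §8 we show that this gives a counterexample to the main theorem of [QS1] for $p\geq5$. The corrected theorem is the case $N=2$, $\ell=p$ of our construction, with $\lambda_\nu$ twice the framing.

We do not treat colored links or functoriality under cobordisms.

### Method

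We embed Hochschild homology as a lattice in its localization at the discriminant. On the localization we let $dx_i$ transform like $x_i^N$ instead of like $x_i^2$, so that the action commutes with $d_N$. The key point, Proposition 3.4, is that this new action preserves the lattice.

Twisted Rouquier complexes come from [KR, QS1]. The induction on words in Proposition 3.4 is that of Wu [W] and Rasmussen [Ra]. Lemma 4.1 is in the spirit of uniqueness arguments in [Ro, GHM]. Proposition 4.2 is analogous to the usual dot-sliding homotopies, and weights on components appear in another setting in [BS].

## 2. Equivariant bimodules

Modules are graded, and $q^j$ shifts the grading up by $j$. Complexes are cohomological.

A $\Gamma$-action is encoded by the formal series $\varphi_t=\sum_m t^m\partial^{(m)}$, subject to $\varphi_0=1$ and $\varphi_s\varphi_t=\varphi_{s+t}$. On a tensor product it acts by $\varphi_t\otimes\varphi_t$.

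Let $R=R_n=k[x_1,\dots,x_n]$ with $\deg x_i=2$. Put
$$u_i=(1-tx_i)^{-1},\qquad \varphi_t(x_i)=u_ix_i,$$
and extend $\varphi_t$ multiplicatively. Then $\partial^{(1)}$ is the derivation $\partial x_i=x_i^2$.

On a bimodule, $x_i$ and $x_i'$ denote left and right multiplication, and $u_i'=(1-tx_i')^{-1}$. Juxtaposition of bimodules means $\otimes_R$. A bimodule is *equivariant* if it has a $\Gamma$-action compatible with both multiplications. In that case
$$\varphi_t\circ(x_i-x_j')=u_iu_j'\,(x_i-x_j')\circ\varphi_t. \tag{2.1}$$
For $f=\sum a_ix_i$ with $a_i\in\mathbb Z$, the *twist* $M\langle f\rangle$ is $M$ with $\varphi_t$ replaced by $\prod_i u_i^{a_i}\varphi_t$. This is an action because $u_i(s)\,\varphi_s(u_i(t))=u_i(s+t)$.

Let $s_i=(i,i+1)$ and $B_i=R\otimes_{R^{s_i}}R$, with generator $\mathbf 1=1\otimes1$. On $B_i$ we have $(x_i-x_i')(x_i-x_{i+1}')=0$. Hence the elements
$$v=(x_i-x_i')\mathbf 1,\qquad \bar v=(x_i-x_{i+1}')\mathbf 1$$
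satisfy $x_jv=vx_{s_i(j)}$ and $x_j\bar v=\bar vx_j$. By (2.1), $\varphi_t$ multiplies each of them by $u_iu_{i+1}$. Define bimodule maps by $\mathrm{br}(\mathbf 1)=1$ and $\mathrm{rb}(1)=\bar v$. We get equivariant complexes
$$T_i=\big[B_i\xrightarrow{\mathrm{br}}R\big],\qquad T_i^{-1}=\big[R\xrightarrow{\mathrm{rb}}q^{-2}B_i\langle-x_i-x_{i+1}\rangle\big],$$
with $R$ in cohomological degree $0$. For a word $\beta$ in the braid generators $\sigma_i^{\pm1}$, let $T_\beta$ be the corresponding product.

A bimodule is *admissible* if, forgetting any $\Gamma$-action, it is a possibly infinite direct sum of shifts of products $B_{i_1}\cdots B_{i_m}$, $m\geq0$. Admissible bimodules are free as left and as right modules, and symmetric polynomials act centrally on them.

We use two standard non-equivariant facts. Both hold over $\mathbb Z$, and hence over $k$ [EKh, EKr, Kr, Ro].

**(S1)** We have $B_iB_j\cong B_jB_i$ for $|i-j|>1$, and
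$$B_iB_i\cong B_i\oplus q^2B_i,\qquad B_iB_{i-1}B_i\oplus q^2B_{i-1}\cong B_{i-1}B_iB_{i-1}\oplus q^2B_i.$$

**(S2)** Up to homotopy equivalence, $T_i$ and $T_i^{-1}$ are mutually inverse and the $T_i$ satisfy the braid relations.

For $w\in S_n$, let $R_w$ be $R$ with right action $x_i'=x_{w(i)}$. The cohomology of $T_i^{\pm1}$ is $q^{\pm2}R_{s_i}\langle\pm(x_i+x_{i+1})\rangle[\pm1]$. All terms and cohomology modules are free on each side, so the Künneth formula gives
$$H(T_\beta)\cong q^{2e}R_{w_\beta}\Big\langle\sum_j b_jx_j\Big\rangle[e]. \tag{2.2}$$
Here $e$ is the exponent sum of $\beta$ and $w_\beta$ is its permutation. The integer $b_j$ is the signed number of crossings on the strand starting at position $j$. These data depend only on the braid.

## 3. Hochschild homology as a lattice

Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_n$, and let $\iota_i=\partial/\partial\theta_i$. The Hochschild homology $\mathrm{HH}(M)$ is the homology of the Koszul complex
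$$K(M)=M\otimes\Lambda,\qquad \kappa=\sum_i(x_i-x_i')\iota_i.$$
The operators $x_i$ and $\iota_i$ act on $\mathrm{HH}(M)$, naturally in $M$.

Let $\Delta=\prod_{i\ne j}(x_i-x_j)$. For admissible $M$,
$$M[\Delta^{-1}]=\bigoplus_{w\in S_n}M_w,\qquad M_w=\{m: x_i'm=x_{w(i)}m\text{ for all }i\}.$$
Indeed, $\prod_j(x_i'-x_j)=0$ on $M$, and the differences $x_i-x_j$ and $x_i'-x_j'$ are invertible after localization. If $M$ is equivariant, the action extends to $M[\Delta^{-1}]$, and (2.1) shows that it preserves each $M_w$.

Put $G(M)=M_{\mathrm{id}}\otimes\Lambda$. Since $\kappa$ vanishes on $G(M)$, projection induces a natural map
$$\pi:\mathrm{HH}(M)\to G(M).$$
For a product we have $G(MM')=\bigoplus_w M_wM'_{w^{-1}}\otimes\Lambda$. We call the term indexed by $w$ the *$w$-summand*.

**Lemma 3.1 (trace).** For admissible $M,M'$ there is a natural isomorphism $\tau:\mathrm{HH}(MM')\to\mathrm{HH}(M'M)$. The map $\pi$ intertwines it with the isomorphism $\tau:G(MM')\to G(M'M)$ given on the $w$-summand by
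$$m\otimes m'\otimes\theta_{w(i_1)}\cdots\theta_{w(i_j)}\longmapsto m'\otimes m\otimes\theta_{i_1}\cdots\theta_{i_j}.$$
On that summand, $\tau x_{w(i)}=x_i\tau$ and $\tau\iota_{w(i)}=\iota_i\tau$.

*Proof.* Write $x,x'$ for the actions on $M$ and $y,y'$ for those on $M'$. Consider $M\otimes_kM'\otimes\Lambda[\theta,\bar\theta]$ with differential
$$\sum_i(x_i-y_i')\iota_i+\sum_i(y_i-x_i')\bar\iota_i .$$
By one-sided freeness, each of the sequences $(y_i-x_i')_i$ and $(x_i-y_i')_i$ is regular. Dividing by the first and setting $\bar\theta=0$ is therefore a quasi-isomorphism onto $K(MM')$. Dividing by the second, setting $\theta=0$, and renaming $\bar\theta$ as $\theta$ is a quasi-isomorphism onto $K(M'M)$. These two maps define $\tau$.

Project a cycle to $M_w\otimes_kM'_{w^{-1}}\otimes\Lambda[\theta,\bar\theta]$. There the differential equals
$$\sum_i(x_i'-y_i)(\iota_{w(i)}-\bar\iota_i).$$
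So this complex is the exterior algebra on the elements $\theta_{w(i)}+\bar\theta_i$, tensored with the Koszul complex of $(y_i-x_i')_i$. The latter has homology only in degree zero, because $M_w$ and $M'_{w^{-1}}$ are flat over $R$.

Consequently, modulo the elements $x_i'-y_i$, the cycle involves only the exterior generators $\theta_{w(i)}+\bar\theta_i$. Setting $\bar\theta=0$ and setting $\theta=0$ now give elements related by the stated formula. ∎

Fix $i$, and put $z=x_i-x_{i+1}$ and $\varepsilon=\iota_i-\iota_{i+1}$. The elements $\mathbf 1,v$ form a basis of $B_i$ as a right module. Thus every element of $K(B_iM)$ is uniquely $\mathbf 1\otimes\alpha_0+v\otimes\alpha_1$ with $\alpha_0,\alpha_1\in K(M)$. From $x_i\mathbf 1=\mathbf 1x_i+v$ and $x_{i+1}\mathbf 1=\mathbf 1x_{i+1}-v$ we get
$$\kappa(\mathbf 1\otimes\alpha_0+v\otimes\alpha_1)=\mathbf 1\otimes\kappa\alpha_0+v\otimes\big(\varepsilon\alpha_0+(\kappa-z\varepsilon)\alpha_1\big). \tag{3.1}$$
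The map $\mathrm{br}$ sends this element to $\alpha_0$, and $\mathrm{br}\circ\mathrm{rb}=z$.

The module $G(B_iM)$ has only an $\mathrm{id}$-summand and an $s_i$-summand. The map $\mathrm{br}$ kills the second and sends the first isomorphically onto $G(M)$. Let $J:G(M)\to G(B_iM)$ be the inverse of this isomorphism.

**Lemma 3.2.** The maps $Jz$ and $J\varepsilon$ send $\pi\mathrm{HH}(M)$ into $\pi\mathrm{HH}(B_iM)$.

*Proof.* The first map is $\mathrm{rb}$. For the second, let $\alpha\in K(M)$ be a cycle. By (3.1), $\mathbf 1\otimes\varepsilon\alpha$ is a cycle. On $M_{s_i}\otimes\Lambda$ we have $\kappa=z\varepsilon$ with $z$ invertible, so the $M_{s_i}$-component of $\varepsilon\alpha$ vanishes. Hence $\pi(\mathbf 1\otimes\varepsilon\alpha)$ lies in the $\mathrm{id}$-summand and equals $J\varepsilon\pi\alpha$. ∎

Now let $M$ be an admissible $R_n$-bimodule and put $M^+=M\otimes k[x_{n+1}]$. Take $i=n$ above, so $z=x_n-x_{n+1}$ and $\varepsilon=\iota_n-\iota_{n+1}$. We have
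$$\mathrm{HH}(M^+)=\mathrm{HH}(M)[z]\oplus\theta_{n+1}\mathrm{HH}(M)[z].$$
Define $\rho,\psi:\mathrm{HH}(M^+)\to\mathrm{HH}(M)$ by
$$\rho(\alpha_0+\theta_{n+1}\alpha_1)=\alpha_0|_{z=0},\qquad \psi(\alpha_0+\theta_{n+1}\alpha_1)=(\iota_n\alpha_0-\alpha_1)|_{z=0}. \tag{3.2}$$
Thus $\psi=\rho\varepsilon$.

**Lemma 3.3 (partial trace).** The following natural sequences are exact:
$$0\to\mathrm{HH}(B_nM^+)\xrightarrow{\mathrm{br}}\mathrm{HH}(M^+)\xrightarrow{\psi}\mathrm{HH}(M)\to0,$$
$$0\to\mathrm{HH}(M^+)\xrightarrow{\mathrm{rb}}\mathrm{HH}(B_nM^+)\xrightarrow{\rho\circ\mathrm{br}}\mathrm{HH}(M)\to0.$$

*Proof.* By (3.1), the kernel of the surjection $\mathrm{br}:K(B_nM^+)\to K(M^+)$ is the complex $(K(M^+),\kappa-z\varepsilon)$. The connecting homomorphism is induced by $\varepsilon$.

Use the exterior generators $\theta_1,\dots,\theta_{n-1},\theta_n+\theta_{n+1},\theta_{n+1}$. Their dual contractions are $\iota_1,\dots,\iota_n,-\varepsilon$. In these generators the kernel complex is
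$$K(M)\otimes\big[k[z]\theta_{n+1}\xrightarrow{z}k[z]\big].$$
Setting $z=\theta_{n+1}=0$ is therefore a quasi-isomorphism onto $K(M)$. It identifies the connecting homomorphism with $\psi$, which is surjective by (3.2). This proves the first sequence.

Since $\mathrm{br}\circ\mathrm{rb}=z$, the map $\mathrm{rb}$ is injective. Its cokernel is
$$\ker\psi/z\mathrm{HH}(M^+)=\{\alpha+\theta_{n+1}\iota_n\alpha:\alpha\in\mathrm{HH}(M)\},$$
which $\rho$ maps isomorphically onto $\mathrm{HH}(M)$. ∎

For $I\subset\{1,\dots,n\}$, let $\theta_I$ be the corresponding exterior monomial and let $u_I=\prod_{i\in I}u_i$. Define natural operators on $G(M)$ by
$$\omega_j=\sum_ix_i^j\,\theta_i\wedge(-)\quad(j\ge0),\qquad \Theta_t(m\otimes\theta_I)=u_I^{N-2}m\otimes\theta_I .$$

**Proposition 3.4.** For admissible $M$, the map $\pi$ is injective. Its image is preserved by every $\omega_j$ and by every coefficient of $\Theta_t$.

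*Proof.* Call $M$ *good* if the statement holds. Goodness passes to shifts, direct sums and summands. The map $\tau$ of Lemma 3.1 commutes with $\omega_j$ and $\Theta_t$, so $MM'$ is good if and only if $M'M$ is.

If $M$ is good, the displayed description of $\mathrm{HH}(M^+)$ shows that $M^+$ is good. We claim that $B_nM^+$ is also good. The map $\mathrm{br}$ is injective on $\mathrm{HH}(B_nM^+)$ by Lemma 3.3. It is an isomorphism on $G(B_nM^+)$ because $(M^+)_{s_n}=0$. So $\pi$ is injective, and it remains to show that the operators preserve $\ker\psi$. This follows from the identities
$$\psi\omega_j=-\omega_j\psi,\qquad \psi\Theta_t=u_n^{N-2}\Theta_t\psi.$$
The first holds because $\varepsilon\omega_j+\omega_j\varepsilon=x_n^j-x_{n+1}^j$ is killed by $\rho$. The second follows from (3.2) and $\iota_n\Theta_t=u_n^{N-2}\Theta_t\iota_n$.

We now show that every product $B_{i_1}\cdots B_{i_m}$ is good. We induct on the number of strands and then on $\sum_j i_j$. The one-strand case is clear. Consider a word on $n+1$ strands. If the letter $n$ occurs at most once, cyclic rotation turns the product into $M^+$ or $B_nM^+$, which is good.

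Otherwise, choose two occurrences of a letter $j$ with only smaller letters between them, and with $j$ minimal. By minimality, $j-1$ occurs at most once between them. Commuting distant letters produces a subword $j,j$ or $j,j-1,j$. By (S1), the product is then a summand of a sum of shifted products with smaller index sum. ∎

From now on we identify $\mathrm{HH}(M)$ with its image in $G(M)$. Give $\theta_i$ the $q$-degree $2N$, and put $\xi_i=x_i^N\iota_i$.

**Corollary 3.5.** For equivariant admissible $M$, the formula
$$\hat\varphi_t(m\otimes\theta_I)=u_I^N\,\varphi_t(m)\otimes\theta_I$$
defines a natural $\Gamma$-action on $\mathrm{HH}(M)$. It commutes with every $\xi_i$, and $\tau$ is equivariant.

*Proof.* The formula defines an action on $G(M)$, namely a direct sum of twists of $M_{\mathrm{id}}$. By (2.1), the operator
$$m\otimes\theta_I\longmapsto u_Iu_I'\,\varphi_t(m)\otimes\theta_I$$
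on $K(M)$ commutes with $\kappa$, so it acts on $\mathrm{HH}(M)$. Its composite with $\Theta_t$ is $\hat\varphi_t$. By Proposition 3.4, $\hat\varphi_t$ preserves $\mathrm{HH}(M)$.

We have $\iota_i\hat\varphi_t=u_i^N\hat\varphi_t\iota_i$ and $\hat\varphi_tx_i^N=u_i^Nx_i^N\hat\varphi_t$. Together these give $\hat\varphi_t\xi_i=\xi_i\hat\varphi_t$. Equivariance of $\tau$ follows from the formula in Lemma 3.1. ∎

## 4. The weighted complex and braid moves

Let $(X,d)$ be a bounded complex of equivariant admissible bimodules, and let $c\in k^n$. Define
$$C(X;c)=\Big(\bigoplus_j\mathrm{HH}(X^j),\ d+\delta_c\Big),\qquad \delta_c=(-1)^j\sum_ic_i\xi_i\ \text{ on }\mathrm{HH}(X^j).$$
The part of $\mathrm{HH}(X^j)$ of exterior degree $m$ has cohomological degree $j-m$. By Corollary 3.5 this is a complex of graded $\Gamma$-modules. The functor $C(-;c)$ commutes with cones. We write $\simeq$ for isomorphism in $D^b(\Gamma)$.

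**Lemma 4.1 (rigidity).** Let $X,Y$ be bounded complexes of finitely generated equivariant admissible bimodules. Suppose both are non-equivariantly homotopy equivalent to the same $T_\beta$, and that $H(X)\cong H(Y)$ as equivariant bimodules. Then $C(X;c)\simeq C(Y;c)$.

*Proof.* Let $E$ be the graded Hom complex of bimodule maps from $X$ to $Y$. It carries the $\Gamma$-action $f\mapsto\varphi_tf\varphi_t^{-1}$, and evaluation $E\otimes_kX\to Y$ is equivariant.

By (S2), $T_\beta$ is invertible up to homotopy. Hence $H(E)$ is concentrated in cohomological degree zero, where it is the free $R$-module on a homotopy equivalence $f_0$. In particular, the equivariant map $H^0(E)\to\mathrm{Hom}(H(X),H(Y))$ is injective. By (2.2), degree-zero bimodule isomorphisms $H(X)\to H(Y)$ are unique up to a scalar, so $H(f_0)$ is equivariant. Thus the class of $f_0$ is $\Gamma$-invariant.

Define a $\Gamma$-subcomplex $P\subset E$ by
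$$P^j=E^j\ \ (j<0),\qquad P^0=kf_0\oplus dE^{-1},\qquad P^j=0\ \ (j>0).$$
The projection $P\to k$ sending $f_0$ to $1$ is equivariant. The inclusion $kf_0\to P$ is a quasi-isomorphism of bounded complexes of graded free $k$-modules, so it is a homotopy equivalence. Projection and evaluation therefore give equivariant chain maps
$$X\longleftarrow P\otimes_kX\longrightarrow Y$$
which are non-equivariant homotopy equivalences. Bimodule homotopies anticommute with $\delta_c$. So both maps become quasi-isomorphisms under $C(-;c)$. ∎

**Proposition 4.2 (moving weights through a crossing).** Let $Y$ be a bounded complex of equivariant admissible bimodules, and let $c'=c\circ s_i$. Then $C(T_iY;c)\cong C(YT_i;c')$ as complexes of $\Gamma$-modules.

*Proof.* Put $U=\mathrm{HH}(B_iY)$ and $V=\mathrm{HH}(Y)$. The left side is the cone of $\mathrm{br}:(U,D_U)\to(V,D_V)$, where both differentials are $d+\delta_c$.

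Using $\tau$, identify the right side with the cone of $\mathrm{br}:(U,D_U')\to(V,D_V')$. Here $D_V'=d+\delta_{c'}$. By Lemma 3.1, $D_U'$ is $d+\delta_{c'}$ on the $\mathrm{id}$-summand of $G(B_iY)$ and $d+\delta_c$ on the $s_i$-summand.

Set
$$\eta=\delta_c-\delta_{c'}=\pm(c_i-c_{i+1})(\xi_i-\xi_{i+1}),\qquad h=J\eta .$$
Since $\xi_i-\xi_{i+1}=x_i^N\varepsilon+(x_i^N-x_{i+1}^N)\iota_{i+1}$, Lemma 3.2 shows that $h$ maps $V$ into $U$. It is equivariant because $J$ and $\eta$ are. The description of $D'_U$ gives
$$\mathrm{br}\,h=D_V-D_V',\qquad h\,\mathrm{br}=D_U-D_U',\qquad D_U'h=JD_V'\eta=-hD_V .$$
The last equality uses $\eta^2=0$ and the fact that $\eta$ anticommutes with $D'_V$.

The first cone has differential $(\alpha,\alpha')\mapsto(-D_U\alpha,\ \mathrm{br}\,\alpha+D_V\alpha')$, and the second has the same formula with $D'_U,D'_V$. The three identities say exactly that the invertible map $(\alpha,\alpha')\mapsto(\alpha+h\alpha',\alpha')$ intertwines these differentials. ∎

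**Proposition 4.3 (stabilization).** Let $Y$ be a bounded complex of equivariant admissible $R_n$-bimodules. Let $c\in k^{n+1}$, and let $f$ be an integral linear form in $x_1,\dots,x_{n+1}$. Put
$$\bar c=(c_1,\dots,c_{n-1},c_n+c_{n+1}),\qquad \bar f=f|_{x_{n+1}=x_n}.$$
Then
$$C\big((T_nY^+)\langle f\rangle;c\big)\simeq q^{2N}C\big(Y\langle\bar f+Nx_n\rangle;\bar c\big)[1],$$
$$C\big((T_n^{-1}Y^+)\langle f\rangle;c\big)\simeq q^{-2}C\big(Y\langle\bar f-2x_n\rangle;\bar c\big)[-1].$$

*Proof.* Apply Lemma 3.3 to each term of $Y$. The maps $\psi$ and $\rho$ are $R_{n+1}$-linear if $x_{n+1}$ acts on the target as $x_n$. So they turn a twist by $f$ into a twist by $\bar f$, and we may assume $f=0$.

From $\psi=\rho\varepsilon$ and $\varepsilon^2=0$ we obtain
$$\psi\iota_i=-\iota_i\psi\quad(i\le n),\qquad \psi\iota_{n+1}=-\iota_n\psi .\tag{4.1}$$
Thus $\psi\delta_c=-\delta_{\bar c}\psi$. Formula (3.2) gives $\psi\hat\varphi_t=u_n^N\hat\varphi_t\psi$. Also $\psi$ lowers exterior degree by one. Multiplying $\psi$ by $(-1)^j$ on the term coming from $Y^j$, we get an exact sequence of complexes of $\Gamma$-modules
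$$0\to C(B_nY^+;c)\xrightarrow{\mathrm{br}}C(Y^+;c)\to q^{2N}C(Y\langle Nx_n\rangle;\bar c)[1]\to0.$$
This proves the first formula.

The map $\rho$ commutes with $\hat\varphi_t$ and with $\iota_1,\dots,\iota_n$. On $\ker\psi$ it also satisfies $\rho\iota_{n+1}=\iota_n\rho$. We therefore have an exact sequence of complexes of $\Gamma$-modules
$$0\to C(Y^+;c)\xrightarrow{\mathrm{rb}}q^{-2}C\big((B_nY^+)\langle-x_n-x_{n+1}\rangle;c\big)\to q^{-2}C(Y\langle-2x_n\rangle;\bar c)\to0 .$$
Since $T_n^{-1}=\mathrm{Cone}(\mathrm{rb})[-1]$, the second formula follows. ∎

## 5. The invariant and the proof of Theorem A

Let $\beta$ be a braid word on $n$ strands with exponent sum $e$. For a tuple $g=(g_1,\dots,g_n)$ with $g_i=(c_i,a_i)\in k\times\mathbb Z$, put
$$Z(\beta;g)=q^{(1-N)n-(N+1)e}\,C\Big(T_\beta\big\langle\textstyle\sum_ia_ix_i\big\rangle;c\Big)[-e].$$

Suppose $\beta$ closes to the decorated link $L$. The component $L_\nu$ corresponds to a cycle $I_\nu$ of $w_\beta$. Let $n_\nu=|I_\nu|$, and let $e_\nu$ be the signed number of crossings of $L_\nu$ with itself.

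**Definition 5.1.** Set $\mathcal C_N(L)=Z(\beta;g)$, where $g$ is any tuple satisfying
$$\sum_{i\in I_\nu}c_i=\gamma_\nu,\qquad \sum_{i\in I_\nu}a_i=\lambda_\nu-\frac{(N+2)e_\nu+(N-2)(n_\nu-1)}2 .\tag{5.1}$$
The fraction is an integer because $e_\nu\equiv n_\nu-1\pmod 2$.

### Invariance

By (S2), (2.2) and Lemma 4.1, the class of $Z(\beta;g)$ depends only on $g$ and the braid represented by $\beta$.

Lemma 4.1 also applies to $(T_iT_\beta)\langle f\rangle$ and $T_i(T_\beta\langle s_if\rangle)$, which have isomorphic equivariant cohomology. Combining it with Proposition 4.2 gives $Z(\sigma_i\beta;g)\simeq Z(\beta\sigma_i;g\circ s_i)$. Hence, for every braid $b$,
$$Z(\beta;g)\simeq Z(b^{-1}\beta b;\ g\circ w_b).\tag{5.2}$$
The shifts in Proposition 4.3 cancel against the normalization of $Z$. With $\mu_+=(0,N)$ and $\mu_-=(0,-2)$, it gives
$$Z(\sigma_n^{\pm1}\beta;\,g_1,\dots,g_{n+1})\simeq Z(\beta;\,g_1,\dots,g_{n-1},\,g_n+g_{n+1}+\mu_\pm).\tag{5.3}$$

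We next show that $Z(\beta;g)$ depends on $g$ only through its sums over the cycles of $w_\beta$. Write $i\sim_\beta j$ if, for every $g$, adding any element of $k\times\mathbb Z$ to $g_i$ and subtracting it from $g_j$ leaves the class of $Z(\beta;g)$ unchanged. This is an equivalence relation. Taking $b=\beta$ in (5.2) shows that it is invariant under $w_\beta$.

Let $\beta'=\sigma_n\beta$. By (5.3), $n+1\sim_{\beta'}n=w_{\beta'}(n+1)$. Applying powers of $w_{\beta'}$, we see that all indices in the cycle of $n+1$ are equivalent for $\beta'$. That cycle consists of $n+1$ together with the $w_\beta$-cycle of $n$. By (5.3) again, all indices in the $w_\beta$-cycle of $n$ are equivalent for $\beta$. Conjugation moves any index to $n$, so the same holds for every cycle.

Thus Definition 5.1 does not depend on the choice of $g$. Conjugation preserves (5.1). A positive stabilization of $L_\nu$ changes the fraction in (5.1) by $N$, and a negative one changes it by $-2$. These changes are exactly compensated by $\mu_\pm$ in (5.3). Markov's theorem, for links with labelled components, now proves part (1).

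### Finite-dimensionality

The construction commutes with field extension, so assume $k$ is infinite. We can choose $c$ satisfying (5.1) such that
$$\sum_{i\in I}c_i\ne0\quad\text{for every nonempty }I\subset\{1,\dots,n\}.\tag{5.4}$$
Indeed, if $I$ is a union of cycles, this is the hypothesis. For any other $I$, the sum is a nonconstant affine function on the space of solutions of (5.1), so we need only avoid finitely many hyperplanes.

By Proposition 3.4, the operators $\omega_m$ act on the complex. Give them the same sign $(-1)^j$ as $\delta_c$. They then anticommute with $d$, and
$$\delta_c\omega_m+\omega_m\delta_c=\sum_ic_ix_i^{N+m}.$$
So the cohomology is a finitely generated $R$-module annihilated by these polynomials for all $m\ge0$.

Suppose they have a common zero $x\neq0$ over $\bar k$. For each nonzero value $\zeta$ among its coordinates, the Vandermonde determinant gives $\sum_{i:\,x_i=\zeta}c_i=0$. This contradicts (5.4). The cohomology is therefore supported at the origin, and is finite-dimensional.

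### Euler characteristic

Each $q$-degree of the complex is finite-dimensional, so we may compute termwise in $\mathbb Z((q))$. Forgetting twists, $[T_i]=1-[B_i]$ and $[T_i^{-1}]=1-q^{-2}[B_i]$. Hence
$$[T_i]-q^2[T_i^{-1}]=1-q^2.$$
With the normalization of $Z$, this is the skein relation of $P_N$ for braid closures. The unknot has Euler characteristic $q^{1-N}(1-q^{2N})/(1-q^2)$. These two properties and Markov invariance characterize $P_N$ [J]. This completes the proof of Theorem A. ∎

## 6. Roots of unity: the proof of Theorem B

Let $k$ have characteristic $p$, and let $\ell=p^r$. The element $y=\partial^{(\ell/p)}$ generates a subalgebra $A\cong k[y]/(y^p)$ of $\Gamma$. Its graded dimension is $\sum_{j=0}^{p-1}q^{2j\ell/p}=\Phi_\ell(q^2)$. So the stable category of finite-dimensional graded $A$-modules has Grothendieck group $\mathbb Z[q]/(\Phi_\ell(q^2))$; compare [Kh1].

For a finite-dimensional self-injective algebra, the stable module category is the quotient of the bounded derived category by the bounded complexes of projectives [Ri, Theorem 2.1]. The proof applies to graded modules, with or without finite generation. Restricting to $A$ and taking this quotient gives an exact functor
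$$\mathrm{St}:D^b(\Gamma)\longrightarrow A\text{-}\underline{\mathrm{Mod}}$$
which sends a module to itself.

Under the hypothesis of Theorem A(2), $\mathrm{St}\,\mathcal C_N(L)$ is built by finitely many cones from finite-dimensional modules. It is therefore represented by a finite-dimensional module without free summands, unique up to isomorphism. This module is its *slash homology*, in the terminology of [QS1]. Its class in the Grothendieck group is the image of $P_N(L)$.

For an undecorated link with $m$ components, take $k=\mathbb F_p(\gamma_1,\dots,\gamma_m)$ with independent indeterminates as weights, and take all $\lambda_\nu=0$. Theorem A(2) applies. A finite-dimensional graded $A$-module is determined by the sizes and degrees of its Jordan blocks, so it has a unique form over $\mathbb F_p$ up to isomorphism. Renumbering the components amounts to an automorphism of $k$, which does not change the blocks. This defines $\mathcal H_{N,\ell}(L)$ and proves the first assertion of Theorem B. Taking $\lambda_\nu$ to be twice the framing gives a framed version in the same way.

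For the second assertion, consider the torus knot $T(2,m)$ with $m=2g+1$. Write $B=B_1$ and $f=x_1+x_2$. The complex $T_1^m$ has the standard non-equivariant model
$$q^{2m-2}B\to\cdots\to q^4B\xrightarrow{x_1-x_2'}q^2B\xrightarrow{x_1-x_1'}B\xrightarrow{\mathrm{br}}R,$$
in which the two multiplication maps alternate (see [Kh2]). It follows inductively by Gaussian elimination from the decomposition of $BB$ in (S1).

Twist the term $q^{2j}B$ by $jf$. Then (2.1) shows that all the maps are equivariant. The cohomology is generated by $v$ in the leftmost term, so it has twist $mf$, in agreement with (2.2). By Lemma 4.1, after the overall twist in (5.1), this model computes $\mathcal C_N(T(2,m))$.

On Hochschild homology $x_1-x_1'$ acts as zero. The complex therefore splits into a twisted copy of $C(T_1;c)$ and $g$ cones of multiplication by $x_1-x_2$ between twisted copies of $C(B;c)$. Lemma 3.3 gives
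$$\chi\,C(B;c)=\frac{(1-q^{2N})(1-q^{2N+2})}{(1-q^2)^2}.$$
Before normalization, the $j$th cone, for $0\le j<g$, thus has Euler characteristic
$$q^{4j+2}\,\frac{(1-q^{2N})(1-q^{2N+2})}{1-q^2}.$$
If $\ell$ divides neither $N$ nor $N+1$, this is nonzero modulo $\Phi_\ell(q^2)$. Each cone is then nonzero in the stable category, so $\dim\mathcal H_{N,\ell}(T(2,2g+1))\ge g$.

The hypothesis also forces $\ell>2$, so $\sum_{j=0}^{\ell-1}q^{4j}=0$ modulo $\Phi_\ell(q^2)$. Since also $q^{2\ell}=1$, the normalized Euler characteristic depends only on $g$ modulo $\ell$. The knots with $\ell\mid g$ prove the second assertion. ∎

**Example.** The unknot with weight $1$ and twist $0$ has $\mathcal C_N\simeq q^{1-N}k[x]/(x^N)$, where $\partial^{(j)}x=x^{j+1}$. The $m$-component unlink with invertible weights and zero twists gives the $m$th tensor power. For $N\ge3$, the element $\partial^{(m)}(x_1\cdots x_m)$ contains $x_1^2\cdots x_m^2$ with coefficient $1$. So every divided power acts nontrivially on some link, in every characteristic.

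**Remark.** The restriction to prime powers is forced for quotients of this kind. If $\ell>1$ is not a prime power, then $\Phi_\ell(1)=1$. A bounded complex $X$ of finite-dimensional $\Gamma$-modules with Euler characteristic $\Phi_\ell(q^2)$ then has categorical dimension $1$, so the unit object is a summand of $X\otimes X^*$. Any thick tensor ideal containing $X$ is the whole category.

## 7. Knots: the proof of Theorem C

Let $\beta$ close to the knot $K$. Rescaling all $\theta_i$ by a common nonzero scalar rescales the weight, so we may assume the weight is $1$. By Theorem A we may take $c=(1,0,\dots,0)$. Then $\delta_c=\pm x_1^N\iota_1$.

Let $X=(\mathrm{HH}(T_\beta),d)$. Its cohomology is the unreduced triply graded homology $\mathrm{HHH}(K)$, up to normalization [Kh2]. The operators $\iota_1$ and $\omega_0$ commute with $d$, square to zero, and satisfy $\iota_1\omega_0+\omega_0\iota_1=1$. Hence
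$$X=X'\oplus\omega_0X',\qquad X'=\ker\iota_1,$$
and $\iota_1$ maps $\omega_0X'$ isomorphically onto $X'$.

The translations $x_i\mapsto x_i+t$ act on products of the $B_i$, polynomially in $t$. They commute with $\mathrm{br}$, $\mathrm{rb}$, $\kappa$ and $\iota_1$. So they act on the complex $X'$, compatibly with translation on $k[x_1]$. This makes $X'$ a complex of Hopf modules over $k[x_1]$. By the fundamental theorem of Hopf modules, $X'\cong k[x_1]\otimes\bar X$, where $\bar X$ is the subcomplex of translation invariants. Therefore
$$X\cong\bar X\otimes k[x_1]\otimes\Lambda[\omega_0],\qquad \mathrm{HHH}(K)\cong H(\bar X)\otimes k[x_1]\otimes\Lambda[\omega_0].$$
Reduced homology is what remains of $\mathrm{HHH}(K)$ after removing the unknot factor $k[x]\otimes\Lambda[\theta]$ (see [Ra, §2.8]). Thus $H(\bar X)\cong\overline{\mathrm{HHH}}(K;k)$.

In this decomposition $\delta_c$ acts only on the last two factors:
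$$C(T_\beta;c)\cong\bar X\otimes\big[k[x_1]\omega_0\xrightarrow{x_1^N}k[x_1]\big].$$
Its cohomology is $H(\bar X)\otimes k[x_1]/(x_1^N)$, as claimed.

Finally, the symmetric $\mathfrak{gl}_N$ homology of the closure of $\beta$ is, up to grading conventions, the cohomology of $C(T_\beta;(1,\dots,1))$ over $\mathbb Q$ [C, QRS, RW]. For a knot on $n$ strands this is our complex with weight $n\neq0$. The rank statement follows. ∎

## 8. Comparison with the construction of Qi and Sussan

Let $N=2$ and let $\ell=p$ be odd. Then $\Theta_t=1$, and our $\partial^{(1)}$ is the operator $\partial_q$ of [QS1]. Their Cautis differential is $\delta_c$ with $c=(2,\dots,2)$, and their framed theory has all $a_i=0$.

They $p$-extend the topological and Cautis differentials and add both to $\partial_q$. For a map $U\to V$, this produces
$$U=\cdots=U\to V\qquad\text{or}\qquad U\to V=\cdots=V,$$
with $p-1$ repeated terms. These are the standard models of the cone and the shifted cone in the stable category. Iterating, the object of [QS1, Definition 5.4] is, up to shifts, the slash homology of $\mathrm{St}\,C(T_\beta;(2,\dots,2))$.

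By (5.1), this is our invariant with $\lambda_\nu=2e_\nu$ and $\gamma_\nu=2n_\nu$. The twist is determined by the framing, but the weight is not.

**Proposition 8.1.** Let $p\ge5$. The braids
$$\beta=\sigma_{p-1}\cdots\sigma_1\in\mathrm{Br}_p,\qquad \beta'=\sigma_{p+1}^{-1}\sigma_p\sigma_{p-1}\cdots\sigma_1\in\mathrm{Br}_{p+2}$$
both close to the unknot with blackboard framing $p-1$. For $N=2$ and $c=(2,\dots,2)$, the objects $\mathrm{St}\,C(T_\beta;c)$ and $\mathrm{St}\,C(T_{\beta'};c)$ are not isomorphic, even up to shifts.

*Proof.* Apply Proposition 4.3 until one strand remains. In both cases the accumulated twist is $2(p-1)x$. The accumulated weight is $2n$, where $n$ is the original number of strands. Up to shifts, we obtain the complex
$$k[x]\theta\xrightarrow{\ 2n\,x^2\ }k[x],\qquad \partial(x^j\theta)=jx^{j+1}\theta,\qquad\partial(x^j)=(j-2)x^{j+1}.$$

For $n=p+2$, this is quasi-isomorphic to $k[x]/(x^2)$ with $\partial1=-2x$. That is a single Jordan block of size $2$, which is indecomposable in the stable category.

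For $n=p$, the differential vanishes. Up to free summands, $k[x]\theta$ is the block spanned by $\theta$, and $k[x]$ is the block spanned by $1,x,x^2$. Neither block is free, since $p\ge5$. So the stable object is a direct sum of two nonzero objects. ∎

Thus [QS1, Theorem 5.6] does not hold as stated. In its proof, the summand $x_{n+1}^2\iota_{n+1}$ of the differential is taken to act trivially after destabilization. By (4.1), it acts as a second copy of $x_n^2\iota_n$. For two strands, the resulting factor $2$ can also be read off from the cokernel of $\mathrm{HH}(B)\to\mathrm{HH}(R)$ displayed in [QS1, §6.2].

Fixing the total weight of each component removes the problem, by Theorem A. For a knot presented on a number of strands prime to $p$, the weight $2n$ is nonzero and can be rescaled. In that case the object of [QS1] agrees with the framed version of $\mathcal H_{2,p}$.
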